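\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\bfk}{{\bf k}}
\newcommand{\bfm}{{\bf m}}
\newcommand{\twm}{\widetilde m}
\newcommand{\rmU}{{\rm U}}
\newcommand{\rmSU}{{\rm SU}}
\newcommand{\UJ}{{\rm U}J}
\newcommand{\SUJ}{{\rm SU}J}
\newcommand{\rmK}{{\rm K}}
\newcommand{\rmN}{{\rm N}}
\newcommand{\rmS}{{\rm S}}
\newcommand{\qed}{\hspace*{\fill}\rule{2mm}{2mm}\par\medskip}

\begin{document}

\title{\bf An Elementary Derivation of the\\ Partial Ordering of Gauge Orbit Types\\
for $\rmSU n$-Gauge Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Rudolph, Schmidt and Volobuev have expressed the partial ordering of $\rmSU n$
gauge orbit types in dimension at most $4$ by equations between characteristic
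classes. A short proof of their theorem is given. Each inclusion of structure
groups is brought to a form in which it merely repeats diagonal blocks, so that
the equations can be read off from transition functions. The classification of
bundles needed for the converse, previously taken from a Postnikov tower, is
deduced from B\'ezout's identity and one lemma on determinants. The description
of direct successors and predecessors follows by counting.
\\[2ex]
{\it Subj.~Class.:} Differential Geometry
\end{abstract}

\section{Introduction}

In a non-abelian gauge theory, some connections have more symmetry than others.
As a result, the space of connections modulo gauge transformations is in
general singular. Kondracki and Rogulski \cite{KoRo} showed that it is
stratified by orbit types, whose partial ordering records how the strata
adjoin. The physical questions attached to these strata are surveyed in
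\cite{RSV:review}.

For gauge group $\rmSU n$ and space-time dimension $2$, $3$ or $4$, this
partially ordered set was determined by Rudolph, Schmidt and Volobuev. In
\cite{RSV:clfot} they represented orbit types by bundle reductions and labelled
these by characteristic classes. In \cite[Thm.~3.4]{RSV:poot} they proved that
one orbit type precedes another precisely when the labels are related by a
matrix of nonnegative integers.

Their proof uses inclusions of finite-dimensional $C^\ast$-algebras and a
computation in the cohomology of classifying spaces, which involves a conjugacy
theorem for homomorphisms and a Bockstein argument. It also rests on the
classification in \cite{RSV:clfot}, obtained by building the Postnikov tower of
the classifying space up to the fifth stage. The simplest treatment known to us
is the outline in the review \cite{RSV:review}. There the computation is
interpreted in terms of associated bundles, while the lemma on inclusions is
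quoted from \cite{RSV:poot} and the Postnikov classification is retained.

The proof given here is complete and uses no result of these papers. It needs
neither operator algebras nor classifying spaces, and it rests on two
observations. First, by complete reducibility, one may assume that the
inclusion of structure groups just repeats diagonal blocks. Its effect on the
labels is then visible in the transition functions. Second, the structure groups
are cut out of products of unitary groups by a single condition on
determinants. An isomorphism of bundles can therefore be constructed on the
determinant lines, where the condition is met by B\'ezout's identity, and
lifted afterwards.

In Section \ref{Sclass} we define the labels and prove that they determine the
bundles. Section \ref{Sorder} contains the proof of the theorem. In Section
\ref{Ssucc} we recover the results of \cite{RSV:poot} on direct successors and
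predecessors.

\section{Classification of Gauge Orbit Types}
\label{Sclass}

Throughout, $M$ is a compact connected manifold with $\dim M\leq 4$, and $P$ is
a principal $\rmSU n$-bundle over $M$. Isomorphisms of bundles cover the
identity of $M$. We work with continuous maps, which is enough because smooth
principal bundles that are continuously isomorphic are smoothly isomorphic. We
triangulate $M$ and refer all transition functions to the cover by open stars
of vertices.

Let $J=(\bfk,\bfm)$ consist of a column $\bfk$ and a row $\bfm$ of $r$ positive
integers with $\sum_i k_im_i=n$. The group
$\UJ=\rmU k_1\times\cdots\times\rmU k_r$ is regarded as a group of block
diagonal $(n\times n)$-matrices through
$$
a=(a_1,\dots,a_r)\longmapsto\bigoplus_i a_i^{\oplus m_i}\,,
$$
and $\SUJ=\UJ\cap\rmSU n$. Put
$$
g=\gcd(m_1,\dots,m_r)\,,\qquad \twm_i=m_i/g\,,\qquad
\lambda_J(a)=\prod_i(\det a_i)^{\twm_i}\,.
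$$
We identify $\ZZ_g$ with the $g$th roots of unity by $x\mapsto e^{2\pi ix/g}$.
If $g'$ divides $g$, the reduction map $\varrho_{gg'}:\ZZ_g\to\ZZ_{g'}$ becomes
$z\mapsto z^{g/g'}$. Since $\det a=\lambda_J(a)^g$,
\begin{equation}\label{GSUJ}
\SUJ=\{a\in\UJ~|~\lambda_J(a)\in\ZZ_g\}\,.
\end{equation}

Let $Q$ be a principal $\SUJ$-bundle with transition functions
$t=(t_{\mu\nu})$. The $i$th component $t_i$ of $t$ defines a Hermitian vector
bundle $V_i(Q)$ of rank $k_i$, and $\lambda_J(t)$ is a \v Cech cocycle with
values in $\ZZ_g$. The {\it label} of $Q$ is $L=(J;\alpha,\xi)$, where
$$
\alpha_i=c\big(V_i(Q)\big)\quad\mbox{(total Chern class)}\,,\qquad
\xi=[\lambda_J(t)]\in H^1(M,\ZZ_g)\,.
$$

{\it Remark:} These are the classes $\alpha_J(Q)$ and $\xi_J(Q)$ of
\cite{RSV:poot}. For $\alpha$ this is the definition. For $\xi$, note that the
\v Cech class of a $\ZZ_g$-bundle has as its Bockstein image the first Chern
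class of the associated line bundle. For the universal $\ZZ_g$-bundle, this is
the property used in \cite{RSV:poot} to define $\xi_J$. The opposite sign
convention would replace every $\xi$ by $-\xi$ and leave Theorem \ref{Tpo}
unchanged.
\medskip

For $\dim M\geq 2$, the gauge orbit types correspond to the reductions $Q$ of
$P$ to the groups $\SUJ$, taken up to isomorphism and up to the action of
$\rmSU n$ on $P$ \cite{RSV:clfot}. We write $[Q]$ for the class of $Q$. This
correspondence only supplies the interpretation: the theorem to be proved is a
statement about reductions.

Besides the Whitney sum formula and the classification of line bundles by
$c_1$, we use two textbook facts about a Hermitian vector bundle $V$ of rank $k$
over $M$, see \cite[Part~III]{Steenrod} and \cite[\S\S 12,\,14]{MS}.
\begin{itemize}
\item[(O1)] $V$ has a unit section over the $(2k-1)$-skeleton.
\item[(O2)] Let $k=2$. For a unit section $s$ over the $3$-skeleton, let $o(s)$
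be the cochain assigning to an oriented $4$-simplex the degree of $s$ on its
boundary, computed in any unitary frame over the simplex. As $s$ varies, $o(s)$
runs through all cocycles representing $c_2(V)$.
\end{itemize}
It is well known that Chern classes classify complex vector bundles of given
rank in dimension at most $4$, see e.g.~\cite{Rosenberg}. We need a version
with prescribed determinant. Its proof is classical obstruction theory, and we
claim no novelty for it.

\begin{Lemma}\label{Ldet}
Let $V,V'$ be Hermitian vector bundles of rank $k$ over $M$ with
$c_2(V)=c_2(V')$. Then every isometry $d:\det V\to\det V'$ is the determinant
of an isometry $u:V\to V'$.
\end{Lemma}
{\it Proof:} For $k=1$ take $u=d$. For $k\geq3$, both bundles split off a
trivial line by (O1). This changes neither $\det$ nor $c_2$, so by induction it
suffices to treat $k=2$.

By (O2), there are unit sections $s,s'$ of $V,V'$ over the $3$-skeleton with
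$o(s)=o(s')$. As $\rmSU 2$ acts simply transitively on $\rmS^3$, the conditions
$us=s'$ and $\det u=d$ define an isometry $u$ over the $3$-skeleton. Over a
$4$-simplex, choose unitary frames in which $d=1$, and identify a matrix in
$\rmSU 2$ with its first column in $\rmS^3$. On the boundary of the simplex,
$u=s's^{-1}$. Here $s$ and $s'$ have the same degree, so they are homotopic.
Thus $u$ is null-homotopic and extends over the simplex with values in
$\rmSU 2$.
\qed

The next statement is the uniqueness part of \cite[Thm.~5.14]{RSV:clfot}.

\begin{Proposition}\label{Puniq}
Principal $\SUJ$-bundles $Q,Q'$ over $M$ with the same label are isomorphic.
\end{Proposition}
{\it Proof:} Let $t,t'$ be their transition functions. Say that a family of
maps $u=(u_\mu)$ {\it carries} $t$ to $t'$ if
$t'_{\mu\nu}=u_\mu t_{\mu\nu}u_\nu^{-1}$.

Since the classes $\xi$ agree, a $\ZZ_g$-valued family $w$ carries
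$\lambda_J(t)$ to $\lambda_J(t')$. Since the first Chern classes agree, for
each $i$ a $\rmU 1$-valued family $d_i$ carries $\det t_i$ to $\det t'_i$. Then
$\prod_i d_i^{\twm_i}$ also carries $\lambda_J(t)$ to $\lambda_J(t')$, so that
$$
f=w\Big/\prod_i d_i^{\twm_i}
$$
is a globally defined function $M\to\rmU 1$. Choose integers $b_i$ with
$\sum_i b_i\twm_i=1$ and replace $d_i$ by $f^{b_i}d_i$. Now
$\prod_i d_i^{\twm_i}=w$.

Each $d_i$ represents an isometry $\det V_i(Q)\to\det V_i(Q')$. By Lemma
\ref{Ldet}, $d_i=\det u_i$ for a $\rmU k_i$-valued family $u_i$ carrying $t_i$
to $t'_i$. Then $u=(u_1,\dots,u_r)$ carries $t$ to $t'$ and satisfies
$\lambda_J(u)=w$. By (\ref{GSUJ}), it takes values in $\SUJ$.
\qed

\section{Characterization of the Partial Ordering}
\label{Sorder}

Let $Q$ and $Q'$ be reductions of $P$ to $\SUJ$ and $\SUJ'$. Quantities
belonging to $J'$ are primed. By definition, $[Q]\leq[Q']$ means that, for some
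$D\in\rmSU n$, the set $Q\cdot D$ lies in a reduction of $P$ isomorphic to
$Q'$. This depends only on the isomorphism classes of $Q$ and $Q'$, because an
isomorphism of reductions extends to an automorphism of $P$.

Let $\rmN(J,J')$ be the set of $(r'\times r)$-matrices $\Delta$ of nonnegative
integers with
$$
\Delta\bfk=\bfk'\,,\qquad \bfm'\Delta=\bfm\,.
$$
For such a matrix and $a\in\UJ$, define $a^\Delta\in\UJ'$ by
$$
(a^\Delta)_j=\bigoplus_i a_i^{\oplus\Delta_{ji}}\,,\qquad j=1,\dots,r'\,.
$$
This is the familiar standard form of an embedding of sums of matrix algebras,
cf.~\cite{Bratteli}. As an $(n\times n)$-matrix, $a^\Delta$ contains the block
$a_i$ exactly $\sum_j m'_j\Delta_{ji}=m_i$ times, just as $a$ does. Hence
\begin{equation}\label{GD}
a^\Delta=D_\Delta^{-1}\,a\,D_\Delta\qquad\mbox{for all }a\in\UJ\,,
\end{equation}
where $D_\Delta$ is a permutation matrix, multiplied by a phase so as to lie in
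$\rmSU n$. In particular, $a\mapsto a^\Delta$ maps $\SUJ$ into $\SUJ'$. If $Q$
has transition functions $t$, let $Q^\Delta$ be the $\SUJ'$-bundle with
transition functions $t^\Delta$.

\begin{Lemma}\label{Lblock}
Each $Q^\Delta$ is isomorphic to a reduction of $P$. One has $[Q]\leq[Q']$ if
and only if $Q'\cong Q^\Delta$ for some $\Delta\in\rmN(J,J')$.
\end{Lemma}
{\it Proof:} Choose local sections $\sigma_\mu$ of $Q$ with
$\sigma_\nu=\sigma_\mu t_{\mu\nu}$. For $D\in\rmSU n$, the sections
$\sigma_\mu D$ of $P$ have transition functions $D^{-1}tD$. Taking $D=D_\Delta$
and using (\ref{GD}), we see that $Q\cdot D_\Delta\cdot\SUJ'$ is a reduction
isomorphic to $Q^\Delta$. It contains $Q\cdot D_\Delta$. This proves the first
assertion and the `if' part.

For the other direction we may assume $Q\cdot D\subseteq Q'$. For $q\in Q$ and
$a\in\SUJ$, both $qD$ and $qaD$ lie in $Q'$. So $h(a)=D^{-1}aD$ lies in
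$\SUJ'$, and $Q'$ has transition functions $h(t)$.

The representations $a\mapsto a_i$ of $\UJ$ are irreducible and pairwise
inequivalent. They remain so on $\SUJ$, because every element of $\UJ$ is a
scalar multiple of an element of $\SUJ$. Now $D$ gives an equivalence of
representations of $\SUJ$,
$$
\bigoplus_j h(a)_j^{\oplus m'_j}~\cong~\bigoplus_i a_i^{\oplus m_i}\,.
$$
By complete reducibility, the representation $a\mapsto h(a)_j$ is unitarily
equivalent to $a\mapsto\bigoplus_i a_i^{\oplus\Delta_{ji}}$ for some integers
$\Delta_{ji}\geq0$. Comparing dimensions gives $\Delta\bfk=\bfk'$, and
comparing multiplicities gives $\bfm'\Delta=\bfm$. Thus
$h(a)=Ba^\Delta B^{-1}$ for a fixed $B\in\UJ'$, which we may rescale to lie in
$\SUJ'$. Then $B$ carries $t^\Delta$ to $h(t)$, so that $Q'\cong Q^\Delta$.
\qed

Write $E_\Delta(\alpha)$ for the sequence of cup products
$\prod_i\alpha_i^{\Delta_{ji}}$, $j=1,\dots,r'$. The formulae below are those of
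\cite[Lemma~3.2]{RSV:poot}. Their interpretation by Whitney sums and by
reduction of a $\ZZ_g$-bundle is due to \cite{RSV:poot,RSV:review}.

\begin{Lemma}\label{Llabel}
Let $Q$ have label $L=(J;\alpha,\xi)$ and let $\Delta\in\rmN(J,J')$. Then $g'$
divides $g$, and $Q^\Delta$ has label
$$
L^\Delta:=\big(J';E_\Delta(\alpha),\varrho_{gg'}(\xi)\big)\,.
$$
\end{Lemma}
{\it Proof:} Divisibility follows from $\bfm=\bfm'\Delta$. By construction,
$V_j(Q^\Delta)=\bigoplus_iV_i(Q)^{\oplus\Delta_{ji}}$, so the Whitney sum
formula gives $E_\Delta(\alpha)$. Finally,
$$
\lambda_{J'}(t^\Delta)=\prod_{i,j}(\det t_i)^{\Delta_{ji}m'_j/g'}
=\prod_i(\det t_i)^{m_i/g'}=\lambda_J(t)^{g/g'}\,,
$$
and this cocycle represents $\varrho_{gg'}(\xi)$.
\qed

\begin{Theorem}[Rudolph, Schmidt, Volobuev]\label{Tpo}
For reductions $Q$, $Q'$ of $P$ with labels $L=(J;\alpha,\xi)$,
$L'=(J';\alpha',\xi')$, the relation $[Q]\leq[Q']$ is equivalent to the
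following two conditions together.

{\rm (a)} $g'$ is a divisor of $g$, and $\xi'=\varrho_{gg'}(\xi)$.

{\rm (b)} Some $(r'\times r)$-matrix $\Delta$ of nonnegative integers satisfies
$$
\Delta\bfk=\bfk'\,,\qquad \bfm=\bfm'\Delta\,,\qquad E_\Delta(\alpha)=\alpha'\,.
$$
\end{Theorem}
{\it Proof:} By Lemma \ref{Lblock}, $[Q]\leq[Q']$ iff $Q'\cong Q^\Delta$ for
some $\Delta\in\rmN(J,J')$. By Lemma \ref{Llabel} and Proposition \ref{Puniq},
$Q'\cong Q^\Delta$ iff $L'=L^\Delta$. The existence of $\Delta\in\rmN(J,J')$
with $L'=L^\Delta$ is what (a) and (b) assert.
\qed

{\it Remarks:}

1. In \cite{RSV:poot}, the symbol $Q_L$ denotes the reduction with label $L$.
Taking $Q=Q_L$ and $Q'=Q_{L'}$ gives Theorem 3.4 of that paper. That notation
already presupposes Proposition \ref{Puniq}. Thus the present section alone
replaces the proof given there, and Section \ref{Sclass} removes its dependence
on the Postnikov tower.

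2. Orientability of $M$ was not needed. The bound on $\dim M$ enters only
through Lemma \ref{Ldet}, so (a) and (b) are necessary in every dimension.

\subsection*{Example}

Condition (a) cannot be omitted. Let $P$ be the trivial $\rmSU 4$-bundle over
$\rmS^1\times\rmS^3$, and let $J=((1),(4))$, $J'=((2),(2))$. Then $\SUJ=\ZZ_4$
and $\SUJ'=\{b\in\rmU 2~|~\det b=\pm1\}$. Let $Q_x$, $x\in\ZZ_4$, and $Q'_y$,
$y\in\ZZ_2$, be pulled back from the bundles over $\rmS^1$ with monodromy
$e^{2\pi ix/4}$ and ${\rm diag}((-1)^y,1)$, respectively. They are reductions
of $P$, because $\rmSU 4$ is connected. All their Chern classes are trivial, so
(b) holds with $\Delta=(2)$. By (a), however, $[Q_x]\leq[Q'_y]$ only when
$x\equiv y \bmod 2$.

\section{Direct Successors and Direct Predecessors}
\label{Ssucc}

Let $\rmK(P)$ be the set of labels of reductions of $P$. We view a label as a
list of {\it members} $(k_i,m_i,\alpha_i)$ together with $\xi$, and let
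$\hat\rmK(P)$ be the set of labels up to reordering of the members. Write
$L\leq L'$ if $L'=L^\Delta$ for some $\Delta\in\rmN(J,J')$. By Theorem
\ref{Tpo}, this is the ordering of the corresponding reductions. Two kinds of
{\it moves} were introduced in \cite{RSV:poot}.
\medskip

{\it Splitting:} a member $(k,p+q,\gamma)$ with $p,q>0$ is replaced by
$(k,p,\gamma)$ and $(k,q,\gamma)$.

{\it Merging:} two members $(k,m,\gamma)$ and $(l,m,\delta)$ are replaced by
$(k+l,m,\gamma\delta)$.
\medskip

\noindent
In either case $\xi$ is reduced modulo the new greatest common divisor. A move
has the form $L\mapsto L^\Delta$, where $\Delta$ is obtained from the unit
matrix by repeating one row or by replacing two rows by their sum. By Lemmas
\ref{Lblock} and \ref{Llabel}, it stays within $\rmK(P)$. The following lemma
takes the place of the decomposition lemma \cite[Lemma~5.5]{RSV:poot}.

\begin{Lemma}\label{Lmoves}
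Up to reordering, $L^\Delta$ is reached from $L$ by
$\ell(\Delta)=2\sum_{i,j}\Delta_{ji}-r-r'$ moves.
\end{Lemma}
{\it Proof:} Since $m_i=\sum_j\Delta_{ji}m'_j$, we can split the $i$th member
into $\Delta_{ji}$ copies of $(k_i,m'_j,\alpha_i)$ for each $j$. Doing so for
all $i$ takes $\sum_{i,j}\Delta_{ji}-r$ splittings. Next, for each $j$, merge
the members just created for this $j$. This takes $\sum_{i,j}\Delta_{ji}-r'$
mergings and yields the members of $L^\Delta$. The successive reductions of
$\xi$ compose to $\varrho_{gg'}$.
\qed

The moves act on three integers attached to a label as follows.
\begin{center}
\begin{tabular}{l|ccc}
 & $r$ & $\sum_ik_i$ & $\sum_im_i$\\ \hline
splitting & $+1$ & increases & unchanged\\
merging & $-1$ & unchanged & decreases
\end{tabular}
\end{center}
So every move strictly increases $\sum_i(k_i-m_i)$. With Lemma \ref{Lmoves},
this shows that $\leq$ induces a partial ordering of $\hat\rmK(P)$ in which
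every move leads strictly upwards. We now obtain Theorems 5.6 and 5.7 of
\cite{RSV:poot}, where $\ell(\Delta)$ is called the {\it level} of $\Delta$.

\begin{Theorem}\label{Tsucc}
For $L,L'\in\rmK(P)$, these conditions are equivalent.

{\rm (a)} The class of $L'$ is a direct successor of the class of $L$.

{\rm (b)} $L\leq L'$, and every $\Delta$ with $L'=L^\Delta$ has level $1$.

{\rm (c)} $L'=L^\Delta$ for some $\Delta$ of level $1$.

{\rm (d)} Up to reordering, $L'$ is reached from $L$ by one move.
\end{Theorem}
{\it Proof:} If $L'=L^\Delta$, Lemma \ref{Lmoves} joins the two classes by a
strictly increasing chain of length $\ell(\Delta)$. Hence (a) implies (b).
Clearly (b) implies (c), and (c) implies (d) by the same lemma.

Assume (d). If a class lay strictly between those of $L$ and $L'$, Lemma
\ref{Lmoves} would give a sequence of at least two moves from $L$ to $L'$.
Suppose the move in (d) is a splitting. Then $\sum_im_i$ has the same value at
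both ends, so the sequence contains no merging. As $r'=r+1$, it consists of a
single move, a contradiction. For a merging, argue in the same way with
$\sum_ik_i$ and $r'=r-1$.
\qed

Thus the direct predecessors of the class of $L$ are represented by the labels
$L^\circ\in\rmK(P)$ from which one move leads to $L$. Undoing a splitting means
fusing two members with the same $k_i$ and $\alpha_i$, and lifting $\xi$.
Undoing a merging means writing some $k_i$ as a sum and $\alpha_i$ as a product.
To decide which of the resulting triples are labels, one uses the description
of $\rmK(P)$ in \cite[Thms.~5.14, 5.17]{RSV:clfot}: each $\alpha_i$ is an even
class $1+\alpha_i^{(2)}+\cdots$ with no terms above degree $2k_i$, and
$$
\sum_i\twm_i\alpha_i^{(2)}=\beta_g(\xi)\,,\qquad\prod_i\alpha_i^{m_i}=c(P)\,,
$$
where $\beta_g$ is the Bockstein homomorphism. This gives the inverse
splittings and inverse mergings of \cite[Thm.~6.2]{RSV:poot}.

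\end{document}
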